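\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact convergence of belief propagation and the finite-size correction for random edge cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when belief propagation reaches the exact minimum-cost edge cover of the complete graph with independent random costs. In every pseudo-dimension $d>0$ we find the limiting law of the number of iterations. For exponential costs, write $W=0.567\ldots$ for the solution of $We^W=1$. The algorithm then settles on the optimum with probability tending to $W^{-1}\sqrt{(1-W)/(1+W)}=0.926\ldots$, and when it does, it takes $W^{-1}\log n+O_{\P}(1)$ iterations. Otherwise it is trapped by a short odd cycle. On the complete bipartite graph it succeeds with probability tending to one. We also give an exact formula for the expected cost of the optimal fractional cover of any graph with exponential costs, and use it to find the $1/n$ term in the expected minimum cost on the complete graph. Finally, we prove asymptotic essential uniqueness, answering a question of Khandwawala and Sundaresan.
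\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with positive edge costs $\xi_e$. An \emph{edge cover} is a set $\cC\subset E$ that meets every vertex, and its cost is $\xi(\cC)=\sum_{e\in\cC}\xi_e$. A \emph{fractional cover} is a vector $x\ge0$ with $\sum_{e\ni v}x_e\ge1$ for all $v$, and its cost is $\sum_e\xi_ex_e$. We study the complete graph $K_n$ and the complete bipartite graph $K_{n,n}$ with i.i.d.\ costs. Write $C_n$ for the minimum cost of an edge cover and $L_n$ for that of a fractional cover.

For exponential costs of mean 1 on $K_n$, Khandwawala and Sundaresan \cite{KS} proved that $\E C_n\to W+W^2/2$. Here $W=W(1)$, and $W(\cdot)$ is Lambert's function. They also proved that the cover given by $k$ iterations of belief propagation (BP) has the same limiting expected cost, if first $n\to\infty$ and then $k\to\infty$. This allows $o(n)$ wrong edges. We ask whether BP finds the optimum itself, and after how many iterations. The following example shows the obstacle.

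\subsection*{An example on three vertices}
Give the vertices of a triangle the values $y=1,2,3$, and let the edge $uv$ cost $y_u+y_v$. The best edge cover costs 7, while the fractional cover $x\equiv1/2$ costs 6. After four iterations, the BP messages leaving $v$ alternate between $y_v-1$ and $y_v+1$. Each vertex is then indifferent between its two edges, and the algorithm returns the whole triangle forever.

We show that $K_n$ contains an asymptotically Poisson number of odd cycles that behave in this way, and that they are the only obstacle. In their absence, the last errors of BP disappear within a bounded window around an explicit multiple of $\log n$. The same cycles account for the difference $C_n-L_n$.

Hessler and W\"astlund \cite{HW} found the limiting cost on $K_{n,n}$ through exact finite-size identities. W\"astlund \cite{Was} treated costs of pseudo-dimension $d\ge1$ by means of a game, and derived the cavity equation used below. Cao \cite{Cao} proved a central limit theorem for $C_n$. The analysis of BP in \cite{KS} follows Aldous's objective method \cite{Ald} and the work of Salez and Shah \cite{SS} on the assignment problem.

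Exact convergence of BP has been studied mainly on deterministic instances. For matchings it is governed by the linear programming relaxation \cite{BBCZ,SMW}. Park and Shin \cite{PS} obtained a related result for edge covers, with a pseudo-polynomial number of iterations. For matchings with random weights, Brunsch, Cornelissen, Manthey and R\"oglin \cite{BCMR} gave polynomial bounds that hold with high probability.

Local weak convergence does not reach the depth, of order $\log n$, at which the last errors disappear. Our proof has four steps: (1) every possible error is traced along a single nonbacktracking walk; (2) the neighborhoods of the vertices on this walk are compared with independent trees, with a multiplicative error; (3) walks that repeat a vertex are shown to wind around short odd cycles; and (4) the remaining errors are grouped into clusters, whose number is asymptotically Poisson.

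Several other approaches have influenced ours. The uniqueness argument in Section~\ref{sec:rde} adapts a symmetry argument of Salez \cite{Sal}. Paths of nearly optimal moves, and operators that count them, appear for matching in \cite{Was,Lar}. Our formula for $\E L_n$ conditions on the optimal basis, an idea of Dyer, Frieze and McDiarmid \cite{DFM}; Mordant \cite{Mor} uses a related change to dual variables for the assignment problem. The role of odd cycles in the $1/n$ correction for matching is known at a physical level of rigor \cite{LMPS}.

\section{Main results}

Fix $d>0$ and put $\Lambda(t)=t^d$ and $\lambda(t)=dt^{d-1}$. We assume that the costs are i.i.d., have finite variance, and have a density equal to $\lambda(x)(1+O(x^\alpha))$ as $x\downarrow0$, for some $\alpha>0$. The number $d$ is the \emph{pseudo-dimension}. Exponential and uniform costs have $d=1$.

Our first result refines the limit of the expected cost.

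\begin{theorem}\label{thm:cost}
On $K_n$ with exponential costs of mean 1,
\begin{equation}\label{eq:Ln}
\E L_n=\sum_{j=1}^n(-1)^{j-1}\binom nj\frac{j^{j-2}}{(n-1)^j},
\end{equation}
and $\E C_n=W+W^2/2+\gamma/n+o(1/n)$, where
\[
\gamma=W+\frac{W^2}{2(1+W)}+\sum_{\ell\ge3\text{ odd}}\frac{W^\ell}{2\ell^2}=0.6813\ldots.
\]
\end{theorem}

The BP algorithm is that of \cite{KS}. The message from $v$ to a neighbor $w$ is given by
\begin{equation}\label{eq:bp}
X^0_{v\to w}=0,\qquad X^{k+1}_{v\to w}=\min_{u\sim v,\,u\ne w}(\xi_{uv}-X^k_{u\to v})^+ .
\end{equation}
At time $k$, each vertex $v$ selects all edges $uv$ that minimize $(\xi_{uv}-X^k_{u\to v})^+$. The selected edges form an edge cover $\cC^k$. The \emph{settling time} is
\[
T_n=\inf\{k:\ \cC^j\text{ is a minimum-cost edge cover for all }j\ge k\},\qquad\inf\emptyset=\infty.
\]

To describe its law, define functions on $[0,\infty)$ by
\begin{equation}\label{eq:rde}
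F_0=0,\qquad F_{k+1}=\exp(-\Lambda-\cB F_k),\qquad\text{where }\cB g(t)=\int_0^\infty\lambda(t+s)g(s)\dd s .
\end{equation}
We shall see that $F_k$ converges to the tail function $F$ of a random variable $X\ge0$. The kernel $\sqrt{F(s)}\,\lambda(s+t)\sqrt{F(t)}$ defines a Hilbert--Schmidt operator $\cK$ on $L^2(0,\infty)$, whose norm $\rho$ lies in $(0,1)$. Put
\[
p=\exp\Bigl(-\sum_{\ell\ge3\text{ odd}}\frac{\operatorname{tr}\cK^\ell}{\ell}\Bigr),\qquad
\mu_k=(1-F(0))\int_0^\infty\lambda\,|F_{k+1}-F_k|,\qquad
k_n=\frac{\log n}{\log(1/\rho)} .
\]
Then $0<p<1$ and $\mu_k\asymp\rho^k$. Let $k^*$ denote the odd member of $\{k,k+1\}$.

\begin{theorem}\label{thm:time}
On $K_n$, for every $d>0$,
\[
\lim_{n\to\infty}\ \sup_{k\ge0}\bigl|\P(T_n\le k)-p\,e^{-n\mu_{k^*}}\bigr|=0 .
\]
In particular, $\P(T_n<\infty)\to p$, and $T_n-k_n$ is tight conditionally on $T_n<\infty$.
\end{theorem}

For $d=1$ we have $F_k(t)=c_ke^{-t}$, where $c_0=0$ and $c_{k+1}=e^{-c_k}$. Thus $F(t)=We^{-t}$, the operator $\cK$ has rank one, and
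\[
\rho=W,\qquad k_n=\frac{\log n}W,\qquad\mu_k=(1-W)|c_{k+1}-c_k|,\qquad p=\frac1W\sqrt{\frac{1-W}{1+W}}=0.9266\ldots.
\]

The next result replaces the iterated limit of \cite{KS} by a bound that is uniform in $k$ and $n$. Here and below, $C$ and $c$ are positive constants depending only on the cost distribution.

\begin{theorem}\label{thm:rate}
On $K_n$, for every $d>0$, $k\ge0$ and $n\ge3$,
\[
0\le\E\,\xi(\cC^k)-\E C_n\le Cn^{1-1/d}(\rho^k+1/n).
\]
Moreover, $n^{1/d-1}\E C_n\to\beta:=\frac d{2(d+1)}\E(X+X')^{d+1}$, where $X'$ is an independent copy of $X$.
\end{theorem}

For $d\ge1$ the limit constant goes back to \cite{Was}. In the bipartite case the obstacle disappears.

\begin{theorem}\label{thm:bip}
On $K_{n,n}$, for every $d>0$, we have $\sup_k|\P(T_n\le k)-e^{-2n\mu_{k^*}}|\to0$. Theorem~\ref{thm:rate} holds with $2\beta$ in place of $\beta$.
\end{theorem}

\section{Recursive distributional equation}\label{sec:rde}

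In the Poisson weighted infinite tree (PWIT), the costs from each vertex to its children form an independent Poisson process of intensity $\lambda$. Let $X^k$ be the message that (\ref{eq:bp}) computes at the root from its children. Then $\P(X^{k+1}>t)=\exp(-\E\Lambda(t+X^k))$ for $t\ge0$, so $\P(X^k>t)=F_k(t)$. The update rule reverses order. Hence, on the PWIT and on any graph,
\begin{equation}\label{eq:nest}
X^0\le X^2\le X^4\le\cdots\le X^5\le X^3\le X^1 .
\end{equation}
Put $\Delta_k=|F_{k+1}-F_k|$. For a function $G$, put $A_Gg=\cB(Gg)$.

\begin{theorem}\label{thm:rde}
\begin{enumerate}
\item[(a)] $X^k$ converges almost surely. The tail function $F$ of the limit is the unique solution of $F=\exp(-\Lambda-\cB F)$.
\item[(b)] We have $0<\rho<1$, and there is a function $h(t)\asymp(1+t)^{d-1}$ on $[0,\infty)$ with $A_Fh=\rho h$.
\item[(c)] We have $|F_k-F|\le\Delta_k\le C\rho^ke^{-\Lambda/2}$ and $\mu_k\asymp\rho^k$.
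\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $F_-\le F_+$ be the limits along even and odd $k$. Let $X_-,X_+$ be independent with these tails. Dominated convergence gives $F_\pm(t)=\exp(-\E\Lambda(t+X_\mp))$, so $-F_\pm'(t)=F_\pm(t)\E\lambda(t+X_\mp)$ for $t>0$. Integrating,
\[
F_\pm(0)=\E\Lambda(X_++X_-)-\E\Lambda(X_\mp)=\E\Lambda(X_++X_-)+\log F_\pm(0).
\]
Since $x-\log x$ is injective on $(0,1]$, we get $F_+(0)=F_-(0)$. Thus $\E\Lambda(X_-)=\E\Lambda(X_+)$, which forces $F_-=F_+$. Almost sure convergence follows from (\ref{eq:nest}). Any solution lies between $F_{2k}$ and $F_{2k+1}$ for all $k$, so it equals $F$.

(b) The kernel is square integrable because $d>0$ and $F\le e^{-\Lambda}$. It is symmetric and positive, so $\cK\varphi=\rho\varphi$ for some unit vector $\varphi>0$. The function $f=-F'$ is positive and continuous on $(0,\infty)$, and
\[
f=F\cdot\bigl((1-F(0))\lambda+\cB f\bigr).
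\]
As $F(0)<1$, the function $g=f/\sqrt F$ satisfies $\cK g<g$. The inequality
\[
2\varphi(s)\varphi(t)\le\varphi(s)^2g(t)/g(s)+\varphi(t)^2g(s)/g(t)
\]
now gives $\rho\le\int\varphi^2\,\cK g/g<1$.

Put $h=\rho^{-1}\cB(\sqrt F\varphi)$, so that $A_Fh=\rho h$. Restricting the integral to $[1,2]$ gives the lower bound on $h$. For $d\ge1$, the upper bound follows from $t+s\le(1+t)(1+s)$. For $d<1$ we have $h(t)\le Ct^{d-1}$, and it remains to bound $h$ near zero. Suppose that $h(t)\le Ct^{-a}$ on $(0,1]$ with $0<a\le1-d$, and let $b=(a-d/2)^+$. Inserting $\lambda(t+s)\le dt^{-b}s^{d-1+b}$ in $\rho h=A_Fh$ gives $h(t)\le Ct^{-b}$. Finitely many repetitions reach the exponent zero.

(c) Define the norm $\|G\|=\sup_{t\ge0}A_{|G|}h(t)/h(t)$, so that $\|F\|=\rho$. Since $\int_j^{j+1}\lambda(t+s)\dd s\le C(1+t)^{d-1}(1+j)^d$, we have
\begin{equation}\label{eq:norm}
\|G\|+\|G/h\|\le C\sup_{s\ge0}(1+s)^{2d+2}|G(s)| .
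\end{equation}
By the mean value theorem, $\Delta_{j+1}=\widetilde F_j\,\cB\Delta_j$ with $\widetilde F_j$ between $F_{j+1}$ and $F_{j+2}$. Therefore
\begin{equation}\label{eq:prod}
\cB\Delta_k=A_{\widetilde F_{k-1}}\cdots A_{\widetilde F_j}\,\cB\Delta_j\qquad(j<k).
\end{equation}
It follows that $\cB\Delta_k\le Ch\prod_{j<k}\|\widetilde F_j\|$. Dini's theorem, the bound $\widetilde F_j\le e^{-\Lambda}$ and (\ref{eq:norm}) give $\|\widetilde F_j-F\|\to0$. So $\Delta_k\le C\theta^ke^{-\Lambda/2}$ for some $\theta<1$. Then $\sum_j\|\widetilde F_j-F\|<\infty$, and the product is at most $C\rho^k$.

For the lower bound, use $A_Gh\ge(\rho-\|G-F\|)h$ in (\ref{eq:prod}), with $j$ large and fixed. Since $\Delta_j>0$, we have $\cB\Delta_j\ge ch$. Finally, $\mu_k=(1-F(0))\cB\Delta_k(0)$.
\end{proof}

We record a consequence of the definition of the norm. If $\sum_{i\le m}\|G_i-F\|\le\theta\le1$, then replacing one factor at a time gives
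\begin{equation}\label{eq:tel}
|A_{G_1}\cdots A_{G_m}g-A_F^mg|\le C\theta\rho^m\,\sup|g/h|\cdot h .
\end{equation}

\section{Belief propagation on a finite graph}\label{sec:bp}

\subsection{Open edges}

Consider a finite graph of minimum degree at least two. Let $I^k_{v\to w}$ be the closed interval with endpoints $X^k_{v\to w}$ and $X^{k+1}_{v\to w}$. These intervals decrease with $k$, and the upper endpoint is $X^{k^*}_{v\to w}$. The vertex $v$ selects $uv$ exactly when $\xi_{uv}-X^k_{u\to v}\le X^{k+1}_{v\to u}$. Thus
\begin{equation}\label{eq:dec}
uv\in\cC^k\iff\xi_{uv}\le\max\{X^k_{u\to v}+X^{k+1}_{v\to u},\ X^{k+1}_{u\to v}+X^k_{v\to u}\}.
\end{equation}
Call $uv$ \emph{open} at time $k$ if $\xi_{uv}\in I^k_{u\to v}+I^k_{v\to u}$. The set $\cO_k$ of open edges decreases with $k$. The following lemma is the edge-cover analogue of a fact known for matchings \cite{BBCZ,SMW}.

\begin{lemma}\label{lem:lp}
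If $x$ is an optimal fractional cover and $e\notin\cO_k$, then $x_e=\one\{e\in\cC^j\}$ for all $j\ge k$.
\end{lemma}

\begin{proof}
Let $y\ge0$ be an optimal dual solution. Then $y_u+y_v\le\xi_{uv}$, with equality if $x_{uv}>0$, and $\sum_{e\ni v}x_e=1$ if $y_v>0$. We claim that
\[
x_{vw}<1\Rightarrow X^j_{v\to w}\le y_v\quad(j\text{ even}),\qquad
x_{vw}>0\Rightarrow X^j_{v\to w}\ge y_v\quad(j\text{ odd}).
\]
This holds for $j=0$, and we use induction. If $j$ is even and $x_{vw}<1$, some $u\ne w$ has $x_{uv}>0$. Then $X^j_{v\to w}\le(\xi_{uv}-y_u)^+=y_v$. If $j$ is odd, $x_{vw}>0$ and $y_v>0$, every $u\ne w$ has $x_{uv}<1$. Then $\xi_{uv}-X^{j-1}_{u\to v}\ge\xi_{uv}-y_u\ge y_v$.

By the claim, $x_{uv}=1$ if $\xi_{uv}$ lies below $I^k_{u\to v}+I^k_{v\to u}$, and $x_{uv}=0$ if it lies above. Rule (\ref{eq:dec}) makes the same decisions at all times $j\ge k$.
\end{proof}

\subsection{The walk of an open edge}

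\begin{lemma}\label{lem:step}
Let $j\ge1$ and $t\in I^j_{v\to w}\ne\{0\}$. There is a neighbor $u\ne w$ of $v$ such that $\xi_{uv}-t\in I^{j-1}_{u\to v}$, and this interval is at least as long as $I^j_{v\to w}$.
\end{lemma}

\begin{proof}
Write $I^j_{v\to w}=[a,b]$ and $I^{j-1}_{u\to v}=[a_u,b_u]$. Then $a=\min_u(\xi_{uv}-b_u)^+$ and $b=\min_u(\xi_{uv}-a_u)^+>0$. A vertex $u$ attaining the first minimum has $\xi_{uv}-b_u\le a\le t\le b\le\xi_{uv}-a_u$.
\end{proof}

Given $uv\in\cO_k$, write $\xi_{uv}=t+t'$ with $t\in I^k_{u\to v}$ and $t'\in I^k_{v\to u}$. Apply Lemma~\ref{lem:step} repeatedly on both sides. Each side either makes $k$ steps or \emph{stops early} at an interval $\{0\}$. We obtain a nonbacktracking walk through $uv$, called \emph{the walk of $uv$}.

Every position $w$ on the walk has a \emph{parent} $w'$, the adjacent position toward the initial edge; the ends of that edge are each other's parents. It also has a \emph{time} $j$, equal to $k$ minus the number of steps taken, and a \emph{threshold} in $I^j_{w\to w'}$. The cost of each edge of the walk is the sum of the thresholds at its ends.

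\section{Local approximation along long paths}\label{sec:local}

\subsection{Scales and truncation}

Let $\overline K_n$ be $K_n$ with its costs multiplied by $n^{1/d}$. This changes no decision of BP. Except in Section~\ref{sec:exact}, $\xi$ now denotes the rescaled costs, and $\overline C_n,\overline L_n$ the rescaled optima. Almost surely the costs are linearly independent over the rationals. We write w.h.p.\ for ``with probability tending to one'', and take $n$ large.

Put $M=(\log n)^{2/d}$, $\kappa=\frac12\min(1,\alpha/d)$ and $\varepsilon=n^{-\kappa/5}$. Let $r$ be the least odd integer above $(\log\log n)^2$, and let $\omega$ be the largest integer with $\omega^{\omega^2}\le r$. Then $\omega\to\infty$ and
\[
(\log n)^{O(r)}=n^{o(1)},\qquad\rho^r(\log n)^{O(1)}\to0,\qquad\omega^{O(\omega)}=r^{o(1)} .
\]
On $[0,3M]$ each cost has density $(1+O(n^{-\kappa}))\lambda/n$. An edge is \emph{short} if it costs at most $2M$.

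Let $\Omega$ be the event that every vertex has at least three edges of cost at most $M$. Then $\P(\Omega^c)\le e^{-(\log n)^2/2}$. By Cauchy--Schwarz, $\Omega^c$ contributes $o(1)$ to the expected size or cost of any set of edges.

From now on we \emph{cap} the messages, by including $M$ in the minimum in (\ref{eq:bp}). This changes nothing on $\Omega$. Capped messages satisfy (\ref{eq:nest}) and depend only on short edges. The objects $\cC^k$, $\cO_k$ and $T_n$ keep their original meaning, and we examine them on $\Omega$. For a subgraph $H$, a vertex $w$ of $H$ and $j\ge1$, define
\[
S^j_H(w)=\min\Bigl\{M,\ \min_{u:\,uw\notin E(H)}(\xi_{uw}-X^{j-1}_{u\to w})^+\Bigr\}.
\]
These numbers are also ordered as in (\ref{eq:nest}), and they increase with $H$.

\subsection{Decoupling}

\begin{lemma}\label{lem:dec}
There is a measure $\nu$ on $[0,M]^r$ that differs by at most $\varepsilon$, on every Borel set, from the law of $(X^1,\ldots,X^r)$ on the PWIT, and that has the following property. For every fixed $H$ with at most $\log^2n$ vertices, there are variables $Z(w)\in[0,M]^r\cup\{\partial\}$, $w\in V(H)$, jointly independent of the costs on $H$, such that:
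\begin{enumerate}
\item[(a)] $Z(w)=(S^1_H(w),\ldots,S^r_H(w))$ unless $Z(w)=\partial$;
\item[(b)] their joint law lies between the measures $(1-\varepsilon)\nu^{\otimes V(H)}$ and $(1+\varepsilon)\nu_+^{\otimes V(H)}$, where $\nu_+=\nu+\varepsilon\delta_\partial$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tree of short edges at the root of the PWIT, to depth $r$. Let $\nu$ be the law of the capped messages at its root, restricted to the event that it has at most $D=(\log n)^{3r+3}$ vertices. The offspring law is Poisson with mean $2^d\log^2n$, so this event fails with probability smaller than any power of $n$.

Capped and uncapped messages agree unless some vertex of the tree has no child within cost $M$, or has a child $u$ at cost $z>2M$ with $X^1_u\ge z/2$. For a given vertex this has probability at most $(1+2^d)e^{-\log^2n}$. This proves the first assertion.

Process the vertices $w$ of $H$ in a fixed order. From $w$, explore the short edges outside $E(H)$ to depth $r$, revealing one edge at a time. An \emph{accident} occurs if a new short edge leads to a vertex of $H$ or to a vertex found earlier, or if the current exploration finds more than $D$ vertices. At an accident, stop and set $Z(w)=\partial$. If the offending edge leads to an unprocessed vertex $w'$ of $H$, also set $Z(w')=\partial$ and skip $w'$. If there is no accident, compute $Z(w)$ on the explored tree. Then (a) holds.

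At most $n^{o(1)}$ vertices are ever found. Given the past, the probability that a vertex has exactly $j$ new short edges, all leading to new vertices and with costs in $\mathrm{d}z_1,\ldots,\mathrm{d}z_j$, is therefore
\[
(1+O(n^{-\kappa+o(1)}))\,e^{-\Lambda(2M)}\prod_i\lambda(z_i)\dd z_i\qquad(z_1<\cdots<z_j,\ j\le D).
\]
So an exploration without accident has conditional law $(1+O(\delta))\nu$, where $\delta=n^{-\kappa/2}$. An accident has conditional probability $O(\delta)$. If exactly $a$ specified vertices receive $\partial$, at least $a/2$ of them had accidents of their own. This contributes a factor at most $2^a(C\delta)^{a/2}\le\varepsilon^a$, and (b) follows.
\end{proof}

\subsection{Tight paths}

A nonbacktracking walk $w_0,\ldots,w_m$ is \emph{tight} if there are thresholds $t_i\in[0,M]$ with $t_{i-1}+t_i=\xi_{w_{i-1}w_i}$ and
\[
t_i\le(\xi_{uw_i}-X^{j_i-1}_{u\to w_i})^+\quad\text{for all }u\notin\{w_{i-1},w_{i+1}\},\qquad j_i=\min\{r,\,i^*,\,(m-i)^*\}.
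\]
It is \emph{anchored} if we can take $t_0=0$. Let $Y(w)$ be the smaller of $M$ and the least cost at $w$. An edge $ww'$ is \emph{light} if it costs at most $Y(w)+Y(w')$.

On a tight walk $t_i\le Y(w_i)$, so all its edges are light. Together with (\ref{eq:nest}), this shows that subwalks and reversals of tight walks are tight. On $\Omega$, the walk of an open edge is tight, because the time of each position is at least its distance from the end of its side.

\begin{lemma}\label{lem:path}
Let $H$ be a fixed graph with at most $\log^2n$ vertices. Suppose that it consists of $s$ vertex-disjoint paths, with $m_1,\ldots,m_s\ge0$ edges, and of $b$ further edges between their vertices, called links.
\begin{enumerate}
\item[(a)] The probability that the paths are tight and the links short is at most
\[
(\log n)^{C(s+b)}\,n^{-|E(H)|}\rho^{m_1+\cdots+m_s}.
\]
\item[(b)] If $s,b\le2$, the probability that the paths are tight and the links light is at most
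\[
Cn^{-|E(H)|}\prod_i(m_i+1)\rho^{m_i}.
\]
The factor $m_i+1$ may be omitted for a path required to be anchored. The bound still holds if the event is weighted by $(1+\xi_e)^2$ for one edge $e$ of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Read $\partial$ as $(M,\ldots,M)$. Then $Y(w)\le Z^1(w)$, and tightness implies $0\le t_i\le U_i:=Z^{j_i}(w_i)$.

Integrate first over the links. A short link contributes $C(\log n)^2/n$. A light link $ww'$ contributes at most $C(1+Z^1(w))^d(1+Z^1(w'))^d/n$. The weight $(1+\xi_e)^2$ is bounded by a similar product. In (b), this leaves a bounded number of \emph{marked} vertices, each with a weight $(1+Z^1)^a$ for a bounded exponent $a$. Put $a=0$ at the other vertices. By Lemma~\ref{lem:dec} we may integrate the $Z(w)$ independently against $\nu_+$. So it is enough to treat one path, with $m$ edges.

The substitution $t_i\mapsto t_i+(-1)^iz$ preserves the edge costs. We may therefore assume that $t_i\in\{0,U_i\}$ for some $i$. There are $2(m+1)$ such choices, and only one is needed for an anchored path. Fix the choice and fix $Z(w_i)$. The other thresholds are then functions of the costs, with unit Jacobian. Integrating over them and over the other $Z(w_l)$ gives at most
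\[
Cn^{-m}\,(A_{G_{i+1}}\cdots A_{G_m}1)(t_i)\,(A_{G_{i-1}}\cdots A_{G_0}1)(t_i),
\quad\text{where }G_l(t)=\int\one\{U_l\ge t\}(1+Z^1)^a\dd\nu_+ .
\]
At an unmarked vertex, $G_l\le F_{j_l}+2\varepsilon\one_{[0,M]}$ almost everywhere. Hence
\[
\|G_l\|\le\rho+C\rho^{j_l}+\varepsilon(\log n)^C .
\]
Each value $j_l<r$ occurs at most four times, so these excesses over $\rho$ have a bounded sum. At every vertex, (\ref{eq:norm}) gives $\|G_l\|+\|G_l/h\|\le C$. Also $A_G1\le\|G/h\|h$. The integral is thus at most $Cn^{-m}\rho^m(1+t_i)^{2d}$. Finally, $t_i\le Z^1(w_i)$, and each moment of $Z^1$ under $\nu_+$ is bounded.
\end{proof}

\section{Belief propagation on $\overline K_n$}\label{sec:Kn}

\subsection{Counting open edges: Proof of Theorem~\ref{thm:rate}}

A \emph{lasso} is a tight path on at most $\log^2n$ vertices, together with a further light edge from one of its ends to another of its vertices. Let $R_n$ be the sum of $1+\xi_e$ over all lassos and all their edges. A lasso has as many edges as vertices, so Lemma~\ref{lem:path}(b) gives
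\begin{equation}\label{eq:lasso}
\E R_n\le C\sum_{m\ge2}m^3\rho^m\le C .
\end{equation}

Work on $\Omega$, and let $e\in\cO_k$ with $k\le3k_n$. If the walk of $e$ is not a path, take a minimal subwalk through $e$ that is not a path. It is a lasso containing $e$.

Suppose instead that the walk is a path. Both sides cannot stop early, since the alternating sum of its costs would then vanish. By Lemma~\ref{lem:path}(b), the expected sum of $1+\xi_e$ over the remaining possibilities is at most
\begin{equation}\label{eq:open}
\begin{cases}
Cn(k+1)\rho^{2k}&\text{when neither side stops early},\\
Cn\rho^{k+j}&\text{when one side stops after }j<k\text{ steps}.
\end{cases}
\end{equation}
Thus $\E\,\xi(\cO_k)\le C(n\rho^k+1)$. This extends to all $k$ because $\cO_k$ decreases. Lemma~\ref{lem:lp} now gives
\begin{equation}\label{eq:excess}
\E\,\xi(\cC^k)-\E\overline L_n\le C(n\rho^k+1).
\end{equation}
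Since $\overline L_n\le\overline C_n\le\xi(\cC^k)$, the first assertion follows. Small values of $n$ are absorbed in the constant.

For fixed $k$, apply Lemma~\ref{lem:dec} to a single edge and use (\ref{eq:dec}). With primes denoting an independent PWIT,
\[
\frac1n\E\,\xi(\cC^k)\to\frac d{2(d+1)}\E\max\{X^k+X'^{\,k+1},\,X^{k+1}+X'^{\,k}\}^{d+1}.
\]
The right side tends to $\beta$ as $k\to\infty$, by dominated convergence. Together with (\ref{eq:excess}), this completes the proof.\qed

\subsection{Blocking cycles}

On an odd cycle $Q$, the equations $y_u+y_v=\xi_{uv}$, $uv\in E(Q)$, have a unique solution. Call $Q$ \emph{blocking} if it has at most $\omega$ edges and $0\le y_w\le S^r_Q(w)$ at all its vertices. A blocking cycle is a lasso.

\begin{lemma}\label{lem:good}
W.h.p., $\Omega$ and the following statements hold.
\begin{enumerate}
\item[(a)] No connected graph of short edges on at most $5r$ vertices has more edges than vertices.
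\item[(b)] $R_n\le\omega$. In particular, every lasso has at most $\omega$ edges, each of cost at most $\omega$.
\item[(c)] On each even cycle of at most $\omega$ edges, all of cost at most $\omega$, the alternating sum of the costs has absolute value at least $r^{-1/2}$.
\item[(d)] $S^{r-1}_Q(w)=S^r_Q(w)$ at every vertex $w$ of every blocking cycle $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A violation of (a) contains a path with two further edges between its vertices. The expected number of these is at most $(\log n)^{O(r)}/n$. Statement (b) follows from (\ref{eq:lasso}). The expected number of violations of (c) is at most $\omega^{O(\omega)}r^{-\min(d,1)/2}$.

If (d) fails, apply the argument of Lemma~\ref{lem:step} to the edges at $w$ outside $Q$, and continue. All the intervals have positive length, so the walk does not stop early. We obtain a short edge leaving $Q$, followed by a tight walk of $r-2$ edges. By (a), this walk is a path disjoint from $Q$. By Lemma~\ref{lem:path}(a), the expected number of such configurations is at most $(\log n)^C\rho^r$.
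\end{proof}

\begin{lemma}\label{lem:wind}
On the event of Lemma~\ref{lem:good}, let $2r\le k\le3k_n$ and $e\in\cO_k$. If the walk of $e$ is not a path, then $e$ lies in a lasso whose cycle is blocking.
\end{lemma}

\begin{proof}
Keep at most $r$ steps on each side of $e$. By (b), the retained walk contains a lasso through $e$. Let $Q$ be its cycle, of length $\ell\le\omega$. By (a), this is the only cycle in the trace of the retained walk. Being nonbacktracking, the walk approaches $Q$ along a path, runs around $Q$ at least once in one direction, and leaves along a path. Each of these two paths forms a lasso with $Q$, so each has at most $\omega$ edges.

We claim that $\ell$ is odd and that the run has at least $2\ell$ edges. If the retained walk has at least $r$ edges, it makes at least $r/\omega-3$ circuits. For even $\ell$, each circuit shifts the threshold at a given vertex by the same amount, of absolute value at least $r^{-1/2}$. This is impossible, since these thresholds lie in $[0,\omega]$.

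If the retained walk has fewer than $r$ edges, both sides stopped early. Its alternating sum then vanishes, so each of its edges is traversed at both an odd and an even step. The claim follows in this case too.

Choose $2\ell$ consecutive positions in the run whose parent edges belong to $Q$. Their times are at least $r$, so their thresholds lie in the respective intervals $[0,S^r_Q(w)]$. The difference between the threshold and $y$ changes sign at each step. As $\ell$ is odd, $y_w$ is the average of the two thresholds at $w$. Hence $Q$ is blocking.
\end{proof}

\begin{lemma}\label{lem:trap}
On the event of Lemma~\ref{lem:good}, every blocking cycle is contained in $\cC^k$ for all $k\ge r+2\omega$. In particular, its presence implies $T_n=\infty$.
\end{lemma}

\begin{proof}
Orient the cycle as $w_1,\ldots,w_\ell$, and put $\delta^k_i=X^k_{w_i\to w_{i+1}}-y_{w_i}$. By (d), $S^k_Q(w_i)$ has a constant value $Z_i$ for $k\ge r-1$. For $k\ge r$, therefore, $\delta^{k+1}_i$ is the projection of $-\delta^k_{i-1}$ onto $[-y_{w_i},Z_i-y_{w_i}]$. This interval contains zero.

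Follow a message around the cycle. Its absolute deviation $|\delta|$ does not increase, and in $2\ell$ steps it visits each vertex with both signs. After that, no projection changes it. So $\delta^{k+\ell}_i=-\delta^k_i$ for $k\ge r+2\ell$. The sequences $(\delta^{2k}_i)$ and $(\delta^{2k+1}_i)$ are monotone, and they are periodic from this time on. Hence they are constant from this time on, and $\delta^{k+1}_i=\delta^{k+\ell}_i=-\delta^k_i$.

The same holds for the opposite orientation. For an edge $uv$ of the cycle, the two sums in (\ref{eq:dec}) therefore average to $y_u+y_v=\xi_{uv}$. Thus $uv\in\cC^k$. A cover that contains a cycle is not optimal.
\end{proof}

We also need the mean number of blocking cycles of a fixed odd length $\ell$. There are $(1+o(1))n^\ell/(2\ell)$ cycles of this length, and the map $y\mapsto\xi$ has Jacobian 2. By Lemma~\ref{lem:dec}, the mean converges to
\begin{equation}\label{eq:cyc}
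\frac1\ell\int\prod_{i=1}^\ell F(y_i)\lambda(y_i+y_{i+1})\dd y=\frac{\operatorname{tr}\cK^\ell}\ell\qquad(y_{\ell+1}=y_1).
\end{equation}
Indeed, if $F$ is replaced by the tail of $Z^r$ under $\nu$ or $\nu_+$, the resulting kernels converge to that of $\cK$ in Hilbert--Schmidt norm. By the estimate behind (\ref{eq:lasso}), cycles longer than $\ell_0$ have a total mean that tends to zero as $\ell_0\to\infty$, uniformly in $n$.

\section{The last errors}\label{sec:last}

In this section $k$ is odd, $k-k_n$ is bounded, and $m=k-r+2$. Thus $n\rho^k\asymp1$.

\subsection{Spines}

For a directed path $P=(v_0,\ldots,v_m)$, put $t_0=0$ and $t_i=\xi_{v_{i-1}v_i}-t_{i-1}$, and write $S=S_P$. Call $P$ a \emph{spine} if
\begin{enumerate}
\item[(S1)] $S^j(v_0)=0$ for all $j\ge\omega$;
\item[(S2)] $0<t_i<S^j(v_i)$ for $0<i<m$ and all $j\ge\min(\omega+i,r-1)$;
\item[(S3)] $S^{r-1}(v_m)<t_m<S^r(v_m)$.
\end{enumerate}
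By (\ref{eq:nest}), it suffices to check (S1) at the least admissible odd $j$, and (S2) at the least admissible even $j$. Call $P$ a \emph{weak spine} if
\[
S^{r-1}(v_0)=0,\qquad0\le t_i\le S^r(v_i)\quad(0<i<m),\qquad S^{r-1}(v_m)\le t_m\le S^r(v_m).
\]
Every spine is a weak spine, and every weak spine is an anchored tight path. On a spine, induction from $v_0$ and from $v_m$, respectively, gives
\begin{align}
X^j_{v_i\to v_{i+1}}&=t_i&&(0\le i<m,\ j\ge\omega+i),\label{eq:fwd}\\
t_i&\in\operatorname{int}I^{k+1-i}_{v_i\to v_{i-1}}&&(0<i\le m).\label{eq:bwd}
\end{align}

\begin{lemma}\label{lem:mean}
The expected numbers of spines and of weak spines are both $n\mu_k+o(1)$. Hence w.h.p.\ every weak spine is a spine.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:dec} to a fixed path. In the upper bound, let $\partial$ satisfy every condition, subject to $0\le t_i\le M$. Changing variables to $t_1,\ldots,t_m$, we get upper and lower bounds of the form
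\[
(1+o(1))\,n^{-m}(1-F(0))\,(A_{G_1}\cdots A_{G_m}1)(0).
\]
Theorem~\ref{thm:rde}(c) and (\ref{eq:norm}) show that
\[
\sum_{i<m}\|G_i-F\|\le C\rho^\omega+Cm\rho^r+\varepsilon(\log n)^C=o(1),\qquad\|(G_m-\Delta_{r-1})/h\|=o(\rho^r).
\]
Also $\cB\Delta_{r-1}\le C\rho^rh$. By (\ref{eq:tel}), the operator product equals $A_F^{m-1}\cB\Delta_{r-1}(0)+o(\rho^k)$. By (\ref{eq:prod}) and (\ref{eq:tel}), this is $\cB\Delta_k(0)+o(\rho^k)$. There are $(1+o(1))n^{m+1}$ directed paths.
\end{proof}

Say that two spines \emph{overlap} if some vertex is interior to both.

\begin{lemma}\label{lem:overlap}
Each spine overlaps at most one other spine. W.h.p.\ no two distinct spines overlap.
\end{lemma}

\begin{proof}
We begin with two consequences of (S1)--(S3), (\ref{eq:fwd}) and (\ref{eq:bwd}).

First, at an interior vertex $v_i$, the quantity $(\xi_{uv_i}-X^{r-2}_{u\to v_i})^+$ is at most $t_i$ for $u=v_{i\pm1}$, and exceeds $t_i$ for all other $u$. So all spines having $v_i$ as an interior vertex use the same two edges there.

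Second, call $v$ \emph{saturated} if $\xi_{uv}\le X^{r-1}_{u\to v}$ for some $u$. Then $v_0$ is saturated. No other vertex $v_i$ of the spine is saturated, since $\xi_{uv_i}-X^{r-1}_{u\to v_i}\ge t_i>0$ for every $u$.

Suppose that two spines pass through a common interior vertex in the same direction. Followed backward, they reach the same saturated vertex at the same step, and so they coincide. If $P$ and $P'$ pass in opposite directions, follow $P$ forward. It runs backward along $P'$ and cannot reach the saturated first vertex of $P'$. Thus $v_m$ is interior to $P'$, and $P'$ leaves it toward $v_{m-1}$. At most one spine does this, which proves the first assertion.

In the latter case we can write $P=(u_0,\ldots,u_m)$ and $P'=(u_\ell,\ldots,u_{\ell-m})$, with $m<\ell<2m$. The position of $v_m$ on $P'$ determines $\ell$, so there is no second common stretch. The $u_i$ are therefore distinct, except that possibly $u_0=u_\ell$. By (\ref{eq:fwd}) for $P'$, the message from $u_m$ to $u_{m-1}$ is constant from time $\omega+\ell-m$. By (S3) for $P$, it differs at times $r-1$ and $r$. Hence $\ell\ge k-\omega$.

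If $u_0=u_\ell$, the union is a cycle, and Lemma~\ref{lem:path}(a) bounds the expected number of such pairs by $(\log n)^C\rho^m=o(1)$. Otherwise the union consists of the anchored paths $P$ and $(u_\ell,\ldots,u_{m+1})$ and the light link $u_mu_{m+1}$. Lemma~\ref{lem:path}(b) bounds the expected number by $Cn\rho^\ell$. This disposes of $\ell\ge3m/2$.

For $\ell<3m/2$ we gain a further factor in the proof of that lemma. Let $\eta=(\log n)^{-1/2}$. On the common stretch, the thresholds of $P'$ and $P$ at $u_i$ differ by $(-1)^iz$ for some $z$.

If $|z|\le\eta$, the cost of the link lies in an interval of length $2\eta$ determined by the other costs on the union. Its integral gains a factor $C\eta^{\min(d,1)}$.

If $|z|>\eta$, at least $m/5$ interior vertices of $P$ satisfy $t_i+\eta\le Z^r(u_i)$. At each unmarked one, we can replace $G_i$ by $F_r(\cdot+\eta)+2\varepsilon\one_{[0,M]}$. Since $-F'\ge c$ on $[1,3]$, we have $\|F(\cdot+\eta)\|\le\rho-c\eta$. The remaining errors in the norm are $o(\eta)$. We gain a factor $Ce^{-c\eta m}\le C\eta^{\min(d,1)}$.

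Summing over $\ell\ge k-\omega$ gives $C\rho^{-\omega}\eta^{\min(d,1)}=o(1)$.
\end{proof}

\begin{lemma}\label{lem:poisson}
The probability that there is neither a spine nor a blocking cycle is $p\,e^{-n\mu_k}+o(1)$. The probability that there is no blocking cycle tends to $p$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $n\mu_k$ converges. Count ordered tuples consisting of $j$ pairwise nonoverlapping spines and a fixed number of distinct blocking cycles of prescribed lengths.

For vertex-disjoint tuples, apply Lemma~\ref{lem:dec} to the union. The bounds factor. So the expected count is, up to $o(1)$, the product of the means in Lemma~\ref{lem:mean} and (\ref{eq:cyc}).

For any other tuple, the union $H$ has $|V(H)|-|E(H)|\le j-1$. It consists of the $j$ disjoint tight interiors and a bounded number of further vertices and short edges. There are $(\log n)^{O(1)}$ possible shapes. By Lemma~\ref{lem:path}(a), their total contribution is at most $(\log n)^{O(1)}n^{j-1}\rho^{jm}=n^{-1+o(1)}$.

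Let $N$ be the number of spines. When $N\ge2j$, Lemma~\ref{lem:overlap} gives at least $N(N-2)\cdots(N-2j+2)$ nonoverlapping $j$-tuples. Hence every moment of $N$ is bounded, as is every moment of the cycle counts. Since w.h.p.\ there are no overlaps, Cauchy--Schwarz shows that admitting overlapping spines changes the expected counts by $o(1)$.

The joint factorial moments are thus asymptotically those of independent Poisson variables with means $n\mu_k$ and $\operatorname{tr}\cK^\ell/\ell$. Long cycles are negligible by the remark after (\ref{eq:cyc}).
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thm:time} and~\ref{thm:bip}}

We work on the event of Lemma~\ref{lem:good}. If there is a blocking cycle, then $T_n=\infty$ by Lemma~\ref{lem:trap}.

Suppose that there is a spine. As $k$ is odd, (\ref{eq:bwd}) gives $t_1<X^k_{v_1\to v_0}$ and $t_2<X^k_{v_2\to v_1}$. By (\ref{eq:fwd}) and (\ref{eq:dec}), both $v_0v_1$ and $v_1v_2$ belong to $\cC^k$. Since $S^{k+1}(v_0)=0$, the vertex $v_0$ also selects an edge off the spine. So $v_0v_1$ is redundant in $\cC^k$, and $T_n>k$.

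Now suppose that there is no blocking cycle and no weak spine. By Lemma~\ref{lem:wind}, all walks of edges in $\cO_{k-1}$ and $\cO_k$ are paths. By (\ref{eq:open}), w.h.p.\ each of them has a side that stops within $r$ steps.

For an edge of $\cO_k$, take the first $m$ edges of its walk, starting from the stopped end. The first position has interval $\{0\}$. The first $m$ positions have time at least $r$. The last has time at least $r-1$, and its parent is the preceding position. This path is therefore a weak spine. We conclude that $\cO_k=\emptyset$, and Lemma~\ref{lem:lp} shows that $\cC^j$ is optimal for all $j\ge k$.

For $uv\in\cO_{k-1}$, one side stops early, say that of $u$. By Lemma~\ref{lem:step}, $I^{k-1}_{u\to v}$ is a single point $x$. At both times $k-1$ and $k$, rule (\ref{eq:dec}) then reads $\xi_{uv}\le x+X^k_{v\to u}$. Thus $\cC^{k-1}=\cC^k$, and $T_n\le k-1$.

By Lemmas~\ref{lem:mean} and~\ref{lem:poisson}, both $\P(T_n\le k-1)$ and $\P(T_n\le k)$ equal $p\,e^{-n\mu_k}+o(1)$. This proves the estimate in every bounded window around $k_n$. It extends to all $k$ by monotonicity, since $\mu_k\asymp\rho^k$ and $\P(T_n<\infty)\le p+o(1)$. Theorem~\ref{thm:time} follows.

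On $K_{n,n}$ each vertex has $n$ neighbors, so Lemmas~\ref{lem:dec} and~\ref{lem:path} hold with the same proofs. A connected bipartite graph on $v\le\log^2n$ vertices has $(2+o(1))n^v$ labeled copies. This doubles the mean in Lemma~\ref{lem:mean} and the limit in Theorem~\ref{thm:rate}, and changes the upper bounds only by constant factors. There are no odd cycles. Theorem~\ref{thm:bip} follows.\qed

\section{Evaluating the cost}

\subsection{An exact formula for the fractional cover}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Let $G$ be a finite simple graph without isolated vertices, with independent exponential costs of mean 1. The expected minimum cost of a fractional cover is
\[
\sum_{\mathsf T}(-1)^{|V(\mathsf T)|-1}\prod_{v\in V(\mathsf T)}\frac1{\deg_Gv},
\]
where the sum runs over all subgraphs $\mathsf T$ of $G$ that are trees, including single vertices.
\end{theorem}

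\begin{proof}
For demands $b\in[0,\infty)^V$, let $L(b)$ be the minimum of $\sum\xi_ex_e$ subject to $x\ge0$ and $\sum_{e\ni v}x_e\ge b_v$. Suppose first that the $b_v$ are rationally independent.

A basis is a pair $(A,B)$, with $A\subset V$ and $B\subset E$, whose incidence matrix is square and nonsingular. Its solution is supported on $B$ and meets the demands on $A$ with equality. Every feasible basis is nondegenerate, and almost surely exactly one is optimal.

The dual vector of a basis vanishes off $A$ and satisfies $y_u+y_v=\xi_{uv}$ on $B$. A feasible basis is optimal exactly when $y\ge0$ and $\xi_{uv}\ge y_u+y_v$ off $B$. Let $J$ be the absolute determinant of its incidence matrix. Changing variables from the costs on $B$ to $y\ge0$ gives
\begin{equation}\label{eq:basis}
\P\bigl((A,B)\text{ optimal},\ y\in\mathrm{d}y\bigr)=J\prod_{uv\in E}e^{-y_u-y_v}\dd y=J\prod_{v\in A}e^{-y_v\deg v}\dd y_v .
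\end{equation}
Hence, with $A$ now referring to the optimal basis,
\begin{equation}\label{eq:grad}
\frac{\partial}{\partial b_v}\E L(b)=\E y_v=\frac{\P(v\in A)}{\deg v}.
\end{equation}

We identify the law of the optimal basis by a random mapping. Let every vertex point to a uniformly chosen neighbor, independently. Call $(A,B)$ \emph{compatible} if the edges chosen by the vertices of $A$ are distinct and form $B$.

View an edge of $B$ with only one end in $A$ as a half-edge. By nonsingularity, each component of $(A,B)$ is either a tree with one half-edge or a unicyclic graph with an odd cycle. The first kind has determinant $\pm1$ and one compatible orientation. The second has determinant $\pm2$ and two. So a basis is compatible with probability $J\prod_{v\in A}(\deg v)^{-1}$. For a feasible basis, this is its probability of being optimal, by (\ref{eq:basis}). In particular, the expected number of compatible feasible bases is one.

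For each mapping, Brouwer's theorem gives a solution of
\begin{equation}\label{eq:z}
z_v=\Bigl(b_v-\sum_{u\to v}z_u\Bigr)^+\qquad(v\in V).
\end{equation}
The set $A=\{v:z_v>0\}$ contains no even cycle of the mapping, including cycles of length two. Otherwise the alternating sum of (\ref{eq:z}) around that cycle would be a rational relation among the demands. So placing $z_v$ on the edge chosen by $v$ gives a compatible feasible basis. Every mapping has at least one such basis, and the mean number is one. Therefore every mapping has exactly one, and it has the law of the optimal basis.

Delete the arrow leaving $v$, and consider the tree of vertices whose arrows lead to $v$. Compute (\ref{eq:z}) on this tree from the leaves, and let $s_v$ be the resulting sum over the children of $v$. It does not depend on $b_v$. System (\ref{eq:z}) has a solution with $z_v=0$ exactly when $b_v\le s_v$. By uniqueness, $\P(v\in A)=\P(b_v>s_v)$. Integrating (\ref{eq:grad}), we see that raising $b_v$ from 0 to 1 increases $\E L(b)$ by $\E(1-s_v)^+/\deg v$. By continuity, this holds for all values of the other demands.

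Order the vertices, and raise their demands from 0 to 1 in turn. When $v$ is treated, the values on its tree are 0 or 1. Thus
\[
z_u=b_u\prod_{w\to u}(1-z_w),\qquad(1-s_v)^+=\prod_{u\to v}(1-z_u).
\]
Expanding, $(1-s_v)^+$ is the sum of $(-1)^{|V(\mathsf T)|-1}$ over all trees $\mathsf T$ in $G$ whose last vertex is $v$ and whose other vertices all point toward $v$ along $\mathsf T$. A given tree has this orientation with probability $\prod_{u\in V(\mathsf T)\setminus\{v\}}(\deg u)^{-1}$. Summing over $v$ counts each tree once.
\end{proof}

Cayley's formula now gives (\ref{eq:Ln}). To find its asymptotics, put $N=n-1$ and
\[
U(x)=W(x)+\tfrac12W(x)^2=\sum_{j\ge1}(-1)^{j-1}j^{j-2}\frac{x^j}{j!},\qquad
\Phi(g)=\frac{n!}{N^n}\,\frac1{2\pi i}\oint\frac{e^{Nx}g(x)}{x^{n+1}}\dd x ,
\]
where the contour is a small circle around zero. Then $\Phi(x^j)=n(n-1)\cdots(n-j+1)/N^j$, so $\E L_n=\Phi(U)$.

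The function $U$ is analytic and bounded in the unit disc slit along $[-1,-1/e]$, and it is analytic near 1. Let $g$ be $U$ minus its cubic Taylor polynomial at 1. Move the contour for $\Phi(g)$ to the boundary of the slit disc, and note that $n!N^{-n}e^N=O(\sqrt n)$. The slit contributes $O(\sqrt n\,e^{-N/e})$. The circle contributes
\[
O\Bigl(\sqrt n\int_{-\pi}^{\pi}\theta^4e^{-N(1-\cos\theta)}\dd\theta\Bigr)=O(n^{-2}).
\]
The values of $\Phi((x-1)^j)$ for $j=0,1,2,3$ are $1$, $1/N$, $-1/N$ and $-1/N^2$. Since $U'(1)=W$ and $U''(1)=-W^2/(1+W)$,
\begin{equation}\label{eq:Lasym}
\E L_n=W+\frac{W^2}2+\frac1n\Bigl(W+\frac{W^2}{2(1+W)}\Bigr)+O(n^{-2}).
\end{equation}

\subsection{The integrality gap}

We return to $\overline K_n$ and general $d$. For a blocking cycle $Q$, put $Z_w=S^r_Q(w)$ and
\[
g_Q=\min_{w\in V(Q)}\min\{y_w,\ Z_w-y_w\}.
\]
For $w\in V(Q)$, let $\mathsf T_w$ be the neighborhood of depth $r$ of $w$ in the graph of short edges outside $E(Q)$. On the event of Lemma~\ref{lem:good}, these neighborhoods, over all blocking cycles, are disjoint trees.

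\begin{lemma}\label{lem:gap}
Let $k=\lceil2k_n\rceil$. W.h.p., $\overline C_n-\overline L_n=\sum_Qg_Q$, where the sum is over blocking cycles. Moreover, w.h.p.\ the optimal cover agrees with $\cC^k$ outside the blocking cycles and their trees.
\end{lemma}

\begin{proof}
By (\ref{eq:open}) and Lemma~\ref{lem:wind}, w.h.p.\ all edges of $\cO_k$ lie in the blocking cycles and their trees. By Lemma~\ref{lem:lp}, the optimal fractional cover is integral outside them and agrees there with $\cC^k$. On $\Omega$, both optima use only short edges.

Fix a set $\sigma$ of short edges outside the cycles and trees that covers all the outside vertices. It meets the trees only at depth $r$. For a tree vertex $v$, let $a_v$ be the least cost of completing the cover within the subtree of $v$. Let $b_v$ be the same cost when $v$ need not be covered. Summing or minimizing over the children $u$ of $v$,
\[
b_v=\sum_u\min(a_u,\ \xi_{uv}+b_u),\qquad a_v-b_v=\min_u\bigl(\xi_{uv}-(a_u-b_u)\bigr)^+ .
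\]
At depth $r$ the difference $a_v-b_v$ is 0 or $\infty$. By monotonicity, the difference at the root $w$ lies between $S^{r-1}_Q(w)$ and $S^r_Q(w)$. By Lemma~\ref{lem:good}(d), it equals $Z_w$, whatever $\sigma$ is. The incidence matrix of a tree is totally unimodular. So the least fractional cost in $\mathsf T_w$, with demand $\theta_w\in[0,1]$ at the root, is $b_w+\theta_wZ_w$.

Apart from the terms $b_w$, the best completion of $\sigma$ therefore minimizes, on each $Q$,
\[
\sum_{e\in E(Q)}\xi_ex_e+\sum_wZ_w\theta_w=\sum_wy_w+\sum_w\bigl[y_w(x(w)+\theta_w-1)+(Z_w-y_w)\theta_w\bigr].
\]
Here $x(w)$ is the sum of $x_e$ over the two edges of $Q$ at $w$, and $x(w)+\theta_w\ge1$. The fractional minimum is $\sum y_w$, attained at $x\equiv1/2$. Since $Q$ is odd, an integral solution has $\theta_w=1$ or $x(w)\ge2$ at some vertex. Either can be arranged at any one vertex, with all the others covered exactly once by edges of $Q$. The integral minimum is thus $\sum y_w+g_Q$.

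The best integral and fractional completions differ by $\sum_Qg_Q$ for every $\sigma$. So the same $\sigma$ is optimal in both problems, and both assertions follow.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:cost}}

The variables $R_n$ are uniformly integrable. Indeed, consider the lassos with more than $J$ edges or with an edge of cost above $J$. By Lemma~\ref{lem:path}(b), their expected contribution tends to zero as $J\to\infty$, uniformly in $n$. For fixed $J$, the other lassos contribute a variable bounded in $L^2$, because a union of two lassos has at least as many edges as vertices.

Rounding up the optimal fractional cover gives $\overline C_n-\overline L_n\le\xi(\cO_{\lceil2k_n\rceil})$. By (\ref{eq:open}), this is at most $R_n$ plus a nonnegative variable of mean $o(1)$. Also $\sum_Qg_Q\le R_n$. Lemma~\ref{lem:gap} therefore implies
\[
\E(\overline C_n-\overline L_n)=\E\sum_Qg_Q+o(1).
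\]

Let $d=1$. The event $g_Q>s$ requires $s<y_w<Z_w-s$ at every vertex of $Q$. As in (\ref{eq:cyc}), the cycles of length $\ell$ contribute in the limit
\[
\frac1\ell\int_0^\infty\Bigl(\int_s^\infty F(y+s)\dd y\Bigr)^\ell\dd s=\frac1\ell\int_0^\infty(We^{-2s})^\ell\dd s=\frac{W^\ell}{2\ell^2}.
\]
The estimate (\ref{eq:lasso}) allows us to sum over $\ell$. Hence $n\,\E(C_n-L_n)\to\sum_{\ell\ge3\text{ odd}}W^\ell/(2\ell^2)$. Adding (\ref{eq:Lasym}) completes the proof.\qed

\section{More results}

Let $\cC^*$ be the optimal cover of $\overline K_n$. Aldous \cite{Ald} proved asymptotic essential uniqueness for the assignment problem. Whether it holds for edge cover was asked at the end of \cite{KS}. It does, in every pseudo-dimension.

\begin{theorem}
For every $d>0$ and $\delta>0$ there is $\epsilon>0$ such that, for all large $n$, every random edge cover $\cC$ of $\overline K_n$ with $\E|\cC\,\triangle\,\cC^*|\ge\delta n$ satisfies $\E\,\xi(\cC)\ge\E\overline C_n+\epsilon n$.
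\end{theorem}

\begin{proof}
Use uncapped messages, and fix $k$ and $\eta>0$. Let $A$ be the set of edges $uv$ whose cost lies more than $(2k+3)\eta$ below $I^k_{u\to v}+I^k_{v\to u}$. Let $B$ be the set of those whose cost lies more than $(2k+3)\eta$ above it, and let $D$ be the set of remaining edges. By Lemma~\ref{lem:dec} for a single edge and Theorem~\ref{thm:rde}(a), we can choose $k$ and then $\eta$ so that $\E|D|\le\delta n/2$ for large $n$.

Raise the costs on $A$ by $\eta$, and lower those on $B$ by $\eta$. The costs stay positive, and messages at time $j$ move by at most $j\eta$. By Lemma~\ref{lem:lp}, an optimal fractional cover for the new costs equals 1 on $A$ and 0 on $B$. Its new cost is thus at least $\overline L_n+\eta|A|$. Comparing it with any cover $\cC$ gives
\[
\eta\bigl(|A\setminus\cC|+|B\cap\cC|\bigr)\le\xi(\cC)-\overline L_n .
\]
Applying this to both $\cC$ and $\cC^*$,
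\[
\eta\,|\cC\,\triangle\,\cC^*|\le\eta|D|+\xi(\cC)-\overline C_n+2(\overline C_n-\overline L_n).
\]
The last term has bounded mean by (\ref{eq:excess}). So we may take $\epsilon=\delta\eta/3$.
\end{proof}

When BP fails, a small repair suffices.

\begin{theorem}
Let $k=\lceil2k_n\rceil$. Reoptimize $\cC^k$ over the short edges that can be reached from an endpoint of an edge of $\cO_k$ in at most $r$ short steps, keeping all other decisions. W.h.p.\ this involves $n^{o(1)}$ edges and produces $\cC^*$.
\end{theorem}

\begin{proof}
We argue w.h.p. The proof of Lemma~\ref{lem:trap} shows that the edges of a blocking cycle are open. So the region contains all blocking cycles and their trees, and Lemma~\ref{lem:gap} shows that the result is $\cC^*$. Also $|\cO_k|\le R_n\le\omega$, and no vertex has more than $\log^3n$ short edges. The region therefore has $(\log n)^{O(r)}$ edges.
\end{proof}

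\section{Summary}

The behavior of BP on the random complete graph is governed by the operator $\cK$, which is the linearization of the cavity equation up to sign and conjugation.

\begin{itemize}
\item Its norm $\rho$ is the rate at which errors disappear. The last ones form a Poisson number of clusters at time $\log n/\log(1/\rho)+O(1)$.
\item The traces of its odd powers count the blocking cycles. These prevent convergence with limiting probability $1-p$, and they account for the integrality gap.
\item For exponential costs, the optimal basis of the fractional problem can be read off a random mapping. This gives $\E L_n$ exactly and, together with the cycles, the $1/n$ term of $\E C_n$.
\end{itemize}

The last item uses the exponential distribution through (\ref{eq:basis}). We have not determined the second-order term of $\E C_n$ for other cost distributions.

\end{document}
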